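\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\BALL}{\cB(n,t,\kp,\km)}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\title{On the Density of Packings of Asymmetric Limited-Magnitude Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the sphere-packing bound for lattice codes that correct $t\geq 2$ asymmetric limited-magnitude errors. If the number of values an error entry may take is composite, the new bound keeps the asymptotic density of lattice packings away from $1$, and makes it exponentially small in $t$. We also give three constructions: denser packings for errors of magnitude two, lattices for large magnitudes that beat every packing derived from the Hamming metric, and explicit list-decodable lattices with constant density and constant list size.
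\end{abstract}

\section{Introduction}

In a number of storage systems the data is a vector of integers, and noise moves a few of its entries by a small amount. Charge levels in flash memories~\cite{Cas} and run lengths in magnetic recording~\cite{LevVin} are the standard examples. When at most $t$ entries change, each going up by at most $\kp$ or down by at most $\km$, the possible errors form the ball
\[
\BALL\eqdef\{\vx\in\Z^n \mid -\km\leq x_i\leq\kp \text{ for all } i,\ \wt(\vx)\leq t\},
\]
where $\wt$ is the Hamming weight. Codes for this channel are packings of $\Z^n$ by the ball, and linear codes are lattice packings. Throughout, $0\leq\km\leq\kp$, $\kp\geq1$, and
\[ q\eqdef\kp+\km+1. \]

The case $t=1$ is classical, see~\cite{HicSte,SteSza,Sch}. Packings for general $t$ were studied by Wei, Wang, and Schwartz~\cite{WWS}. They obtained non-vanishing density when $\kp=1$, and when $t=2$ and $\kp=2$. They asked, among other things, whether asymptotic density $1$ is attainable for all parameters, whether non-vanishing density is attainable when $t\geq3$ and $\kp\geq2$, and whether their probabilistic list-decodable lattices have constructive counterparts. For general magnitudes, the densest known packings come from codes in the Hamming metric, namely BCH codes and the recent codes of Yekhanin~\cite{Yek}, which improve on~\cite{YD} and give density $n^{2-t-o(1)}$ for $t\geq2$. The negative results have concentrated on tilings~\cite{WS}. Closest to this paper is the theorem of Leung, Tao, Wang, and Zhang~\cite{LTWZ}: if $\kp>\km$, $q$ is composite, and $n$ is large, then $\cB(n,2,\kp,\km)$ has no lattice tiling.

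Our main result answers the first question in the negative for lattices. Fix any $t\geq2$ and $\kp>\km$, and let $p$ be the smaller of $2\kp+1$ and the first prime that is at least $q$. If $q$ is composite, we show that the asymptotic density of lattice packings is strictly below $1$. As $t$ grows, our bound on this density is
\[ (1+o(1))\left(\frac{q-1}{p-1}\right)^t. \]
When $p$ is prime, this is the density one would get from a linear code over $\F_p$ meeting the Hamming bound. When $\kp>\km\geq1$ we also characterize the cases of density $1$: $q$ must be prime, and asymptotically perfect linear codes over $\F_q$ must exist.

On the constructive side, we improve the known density for $\kp=\km=2$ by a power of $n$ for every $t\geq4$. We extend the order of magnitude of the Hickerson--Stein construction~\cite{HicSte} for large $\kp$ from one error to any number of errors. Finally, we answer the third question by an explicit construction of constant density. We do not settle the second question, and our upper bound covers neither non-lattice packings nor the case $\kp=\km$. Table~\ref{tab:summary} lists the results.

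Section~\ref{sec:prelim} fixes notation. The upper bound is proved in Section~\ref{sec:bound}. Section~\ref{sec:con} contains the two constructions of packings, and Section~\ref{sec:list} deals with list decoding. Open problems appear in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of~\cite{WWS}. Thus $[a,b]$ is the set of integers from $a$ to $b$, $[a,b]^*\eqdef[a,b]\setminus\{0\}$, and $\psi(x)$ is the least prime that is at least $x$. The unit vectors of $\Z^n$ are $\vu_1,\dots,\vu_n$. For an Abelian group $G$ and a positive integer $c$, we write $cG\eqdef\{cg\mid g\in G\}$ and $G[c]\eqdef\{g\in G\mid cg=0\}$. Unless stated otherwise, $t,\kp,\km$ are fixed, $n\to\infty$, and implied constants depend only on $t,\kp,\km$. We abbreviate $\cB\eqdef\BALL$, so that
\[ |\cB|=(q-1)^t\binom nt+O(n^{t-1}). \]

The ball $\cB$ \emph{packs} $\Z^n$ by a set $T$ if the translates $\vv+\cB$, $\vv\in T$, are pairwise disjoint. All our sets $T$ are periodic, and the \emph{density} of the packing is $|\cB|$ times the proportion of $\Z^n$ occupied by $T$. A \emph{lattice} is a subgroup $\Lambda\subseteq\Z^n$ of finite index $\vol(\Lambda)$, so a lattice packing has density $|\cB|/\vol(\Lambda)$. We denote by $\delta_L(t,\kp,\km)$ the limit superior, as $n\to\infty$, of the largest density of a lattice packing.

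\subsection{Lattice Packings and Abelian Groups}

With a lattice $\Lambda$ we associate the group $G\eqdef\Z^n/\Lambda$, the quotient map $\phi:\Z^n\to G$, and the elements $s_i\eqdef\phi(\vu_i)$. Then $\cB$ packs $\Z^n$ by $\Lambda$ exactly when $\phi$ is injective on $\cB$, that is, when $\Lambda\cap(\cB-\cB)=\{\Zero\}$.

Call an integer \emph{high} if it is greater than $\km$, and \emph{low} if it is less than $-\km$.

\begin{lemma}
\label{lem:forbidden}
Suppose $\cB$ packs $\Z^n$ by $\Lambda$, and let $\vv\in\Lambda$. Each of the following implies $\vv=\Zero$.
\begin{enumerate}
\item $\wt(\vv)\leq t$, and $|v_i|\leq q-1$ for all $i$.
\item $\wt(\vv)\leq 2t$, $|v_i|\leq\kp$ for all $i$, and $\vv$ has at most $t$ high entries and at most $t$ low entries.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We show that $\vv\in\cB-\cB$. In the first case, write each nonzero entry as a difference of two elements of $[-\km,\kp]$. In the second case, split the support into two parts of size at most $t$, with the high entries in the first part and the low entries in the second. The restriction of $\vv$ to the first part and the restriction of $-\vv$ to the second both lie in $\cB$, and their difference is $\vv$.
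\end{IEEEproof}

\subsection{Codes in the Hamming Metric}

The \emph{Hamming density} of a $t$-error-correcting code $C\subseteq\Z_m^n$ is $|C|m^{-n}\sum_{i=0}^t\binom ni(m-1)^i$. A family of such codes with unbounded lengths is \emph{asymptotically perfect} if its Hamming density tends to $1$. If $m\geq q$, then $\cB$ packs $\Z^n$ by $\{\vx\mid(\vx\bmod m)\in C\}$, see~\cite[Section~III-A]{WWS}. This set is a lattice when $C$ is linear. A code of Hamming density $\delta_H$ gives a packing of density
\begin{equation}
\label{eq:hamming}
(1+o(1))\,\delta_H\left(\frac{q-1}{m-1}\right)^t.
\end{equation}

\section{An Upper Bound for Lattice Packings}
\label{sec:bound}

In this section $t\geq2$, $\kp>\km$, and $\cB$ packs $\Z^n$ by a lattice $\Lambda$. Note that $q\leq2\kp$. Put
\[ a\eqdef\lfloor t/2\rfloor,\qquad b\eqdef\lceil t/2\rceil. \]
For a $t$-subset $I\subseteq[1,n]$, let $\cA_I$ be the set of vectors in $[-\kp,\kp]^n$ with support exactly $I$, at most $a$ high entries, and at most $b$ low entries.

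The sphere-packing bound counts the image of $\cB$ in $G$. We count the image of the sets $\cA_I$ instead. Counting vectors of mixed signs is the idea behind the bounds of Jia~\cite{Jia} and Chen~\cite{Chen} for $B_t$ sequences (see also~\cite{Kov}), and it is used for $t=2$ in~\cite{LTWZ}. The obstacle is that $\phi$ need not be injective on these vectors. We show first that only collisions between vectors with the same support matter, and then that these are governed by a single modulus.

\subsection{Collisions Between Different Supports}

\begin{lemma}
\label{lem:tuples}
Let $1\leq m\leq t$, $c_1,\dots,c_m\in[-\kp,\kp]^*$, and $g\in G$. At most $m^m$ tuples $(i_1,\dots,i_m)$ of distinct indices satisfy $\sum_{j=1}^m c_js_{i_j}=g$.
\end{lemma}
\begin{IEEEproof}
Color the indices $1,\dots,n$ independently and uniformly with the colors $1,\dots,m$. A solution \emph{survives} if $i_j$ has color $j$ for every $j$, which happens with probability $m^{-m}$. Suppose two different solutions, $(i_j)$ and $(i'_j)$, survive the same coloring. Then
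\[ \vv\eqdef\sum_{j=1}^m c_j(\vu_{i_j}-\vu_{i'_j})\in\Lambda, \]
and the summands have disjoint supports. Hence $\vv$ is a nonzero vector in $[-\kp,\kp]^n$ with at most $m$ positive and at most $m$ negative entries, contrary to Lemma~\ref{lem:forbidden}. The expected number of surviving solutions is therefore at most $1$.
\end{IEEEproof}

\begin{lemma}
\label{lem:supports}
With $I$ ranging over the $t$-subsets of $[1,n]$,
\[ |G|\geq\sum_I|\phi(\cA_I)|-O(n^{t-1}). \]
\end{lemma}
\begin{IEEEproof}
By inclusion--exclusion, it is enough to show that there are $O(n^{t-1})$ pairs $\ve\in\cA_I$, $\ve'\in\cA_{I'}$, with $I\neq I'$ and $\phi(\ve)=\phi(\ve')$. Let $h\eqdef|I\cap I'|\leq t-1$.

If $h=0$, then $\ve-\ve'\in[-\kp,\kp]^n$ has weight $2t$, at most $a+b=t$ high entries, and at most $t$ low entries. By Lemma~\ref{lem:forbidden} there is no such pair.

Let $1\leq h\leq t-1$. The set $I\cup I'$ has $2t-h$ elements, and $2t-2h$ of them lie outside $I\cap I'$. Put $m\eqdef\min\{t,2t-2h\}$. Choose the values of all the nonzero entries of $\ve$ and $\ve'$, and all their positions except for $m$ positions outside $I\cap I'$. There are $O(n^{2t-h-m})$ such choices. The entries of $\ve-\ve'$ at the remaining $m$ positions belong to $[-\kp,\kp]^*$, so Lemma~\ref{lem:tuples} leaves $O(1)$ choices for these positions. The claim follows because $2t-h-m=\max\{t-h,h\}\leq t-1$.
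\end{IEEEproof}

\subsection{Collisions Within One Support}

Such a collision produces a vector of $\Lambda$ of weight at most $t$ with entries in $[-2\kp,2\kp]$. To control these vectors we bound the torsion of $G$. The first step below, comparing $dG$ with $G$, also appears in~\cite{LTWZ}.

\begin{lemma}
\label{lem:torsion}
Assume $|G|\leq(2\kp n)^t$. There is an integer $p'$, which is either a prime in $[q,2\kp]$ or equal to $2\kp+1$, such that
\[ |\{i\mid cs_i=g\}|=O(\sqrt n) \]
for all $g\in G$ and all $c\in[1,2\kp]\setminus\{p'\}$.
\end{lemma}
\begin{IEEEproof}
Let $f_c\eqdef\max_g|\{i\mid cs_i=g\}|$. If $c\leq q-1$, then $f_c=1$, since $t\geq2$ and Lemma~\ref{lem:forbidden} excludes $c(\vu_i-\vu_j)$ from $\Lambda$ for $i\neq j$.

For $d\in[1,\kp]$, the vectors $d\sum_{i\in I}\vu_i$ with $|I|=t$ lie in $\cB$. Their images are distinct elements of $dG$, and so
\[ |G[d]|=\frac{|G|}{|dG|}\leq\frac{(2\kp n)^t}{\binom nt}=O(1). \]
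A composite $c\leq2\kp$ is a product $dd'$ with $d,d'\leq\kp$. Since the $s_i$ are distinct, it satisfies
\[ f_c\leq|G[c]|\leq|G[d]|\cdot|G[d']|=O(1). \]

Only the primes in $[q,2\kp]$ remain. If there are none, take $p'=2\kp+1$. Otherwise, let $p'$ be one that maximizes $f_c$. Given $f_c$ elements $s_i$ with the same value of $cs_i$, the sums of $t$ of them are distinct and lie in one coset of $G[c]$. Thus $|G[c]|\geq\binom{f_c}{t}$. For any other prime $c\in[q,2\kp]$, the subgroups $G[c]$ and $G[p']$ intersect trivially, and therefore
\[ \binom{f_c}{t}^2\leq\binom{f_c}{t}\binom{f_{p'}}{t}\leq|G|\leq(2\kp n)^t. \]
This gives $f_c=O(\sqrt n)$.
\end{IEEEproof}

Call a $t$-subset $I$ \emph{good} if every vector of $\Lambda\cap[-2\kp,2\kp]^n$ with support contained in $I$ is zero modulo $p'$.

\begin{lemma}
\label{lem:good}
Under the assumption of Lemma~\ref{lem:torsion}, all but $O(n^{t-1/2})$ of the $t$-subsets are good.
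\end{lemma}
\begin{IEEEproof}
If $I$ is not good, it contains the support of some $\vv\in\Lambda\cap[-2\kp,2\kp]^n$ that has an entry $v_i$ with $|v_i|\notin\{0,p'\}$. There are $O(n^{t-1})$ ways to choose $I\setminus\{i\}$, the entries of $\vv$ on this set, and the value $v_i$. These determine the element $v_is_i$, and Lemma~\ref{lem:torsion} leaves $O(\sqrt n)$ choices for $i$.
\end{IEEEproof}

If $I$ is good, vectors of $\cA_I$ with the same image in $G$ are congruent modulo $p'$. We are thus led to count residues. For $r\in[0,\kp-\km]$ define
\[ W(r)\eqdef\sum_{i=0}^{a}\sum_{j=0}^{b}\frac{t!}{i!\,j!\,(t-i-j)!}\,r^{i+j}(q-1-r)^{t-i-j}, \]
with the convention $0^0=1$. In particular, $W(0)=(q-1)^t$.

\begin{lemma}
\label{lem:residues}
For $r\in[0,\kp-\km]$, the vectors of $\cA_I$ occupy exactly $W(r)$ residue classes modulo $q+r$. Moreover, $W$ is non-decreasing, and
\begin{equation}
\label{eq:W}
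\frac{W(r)}{(q-1)^t}\geq2-\left(1-\frac{r}{q-1}\right)^t.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $m\eqdef q+r$, so $\kp<m\leq2\kp+1$. No element of $[-\kp,\kp]^*$ is divisible by $m$. We sort the residues $x\in[1,m-1]$ by their representatives in $[-\kp,\kp]^*$.
\begin{itemize}
\item The $r$ residues with $\km<x<m-\kp$ have only a high representative.
\item The $r$ residues with $\kp<x<m-\km$ have only a low representative.
\item The residues with $m-\kp\leq x\leq\kp$ have a high one and a low one.
\item The residues with $x\leq\km$ or $x\geq m-\km$ have one that is neither high nor low.
\end{itemize}
The last two kinds comprise $q-1-r$ residues. Since $a+b=t$, a $t$-tuple of nonzero residues lifts to $\cA_I$ if and only if it has at most $a$ entries of the first kind and at most $b$ of the second. The number of such tuples is $W(r)$.

Let $\beta(h)$ be the number of strings in $\{+,-\}^h$ with at most $a$ plus signs and at most $b$ minus signs. Grouping the terms of $W(r)$ by $h=i+j$ gives
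\[ W(r)=(q-1)^t\,\mathbb{E}[\beta(X)], \]
where $X$ is binomial with $t$ trials and success probability $r/(q-1)$. For $h<t$, every string counted by $\beta(h)$ extends to one counted by $\beta(h+1)$. Hence $\beta$ is non-decreasing on $[0,t]$, and $W$ is non-decreasing as well. Finally, $\beta(0)=1$, and $\beta(1)=2$ because $a,b\geq1$. This gives~\eqref{eq:W}.
\end{IEEEproof}

\subsection{The Bound and Its Consequences}

\begin{theorem}
\label{th:main}
Let $t\geq2$, $\kp>\km\geq0$, and $p\eqdef\min\{\psi(q),2\kp+1\}$. If $\BALL$ packs $\Z^n$ by a lattice $\Lambda$, then
\[ \vol(\Lambda)\geq W(p-q)\binom nt-O(n^{t-1/2}). \]
Consequently, $\delta_L(t,\kp,\km)\leq(q-1)^t/W(p-q)$.
\end{theorem}
\begin{IEEEproof}
As $W(p-q)\leq(2\kp)^t$, we may assume $|G|\leq(2\kp n)^t$. The integer $p'$ of Lemma~\ref{lem:torsion} satisfies $p\leq p'\leq2\kp+1$. By Lemma~\ref{lem:residues}, every good set $I$ has $|\phi(\cA_I)|\geq W(p'-q)$. Lemmas~\ref{lem:supports} and~\ref{lem:good} now give
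\begin{equation}
\label{eq:main}
|G|\geq W(p'-q)\binom nt-O(n^{t-1/2}),
\end{equation}
and $W(p'-q)\geq W(p-q)$.
\end{IEEEproof}

\begin{corollary}
\label{cor:composite}
Let $t\geq2$ and $\kp>\km\geq0$, and suppose $q$ is composite. Then $p>q$ and
\[ \delta_L(t,\kp,\km)\leq\left(2-\left(\frac{q-2}{q-1}\right)^t\right)^{-1}<1. \]
In addition, for fixed $\kp,\km$ and $t\to\infty$,
\[ \delta_L(t,\kp,\km)\leq(1+o(1))\left(\frac{q-1}{p-1}\right)^t. \]
\end{corollary}
\begin{IEEEproof}
Both $\psi(q)$ and $2\kp+1$ exceed $q$, so the first bound follows from Theorem~\ref{th:main} and~\eqref{eq:W}. For the second, put $\theta\eqdef(p-q)/(p-1)$. Bertrand's postulate gives $p\leq2q-2$, whence $\theta<1/2$. Consider $t$ independent trials in each of which two disjoint events have probability $\theta$. Then $W(p-q)/(p-1)^t$ is the probability that the first event occurs at most $a$ times and the second at most $b$ times. By the law of large numbers, it tends to $1$.
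\end{IEEEproof}

For $t=2$, Theorem~\ref{th:main} reads
\[ \delta_L(2,\kp,\km)\leq\frac{(q-1)^2}{(p-1)^2-2(p-q)^2}. \]
For example, $\delta_L(2,2,1)$ and $\delta_L(2,3,0)$ are at most $9/14$.

\begin{remark}
The assumption $t\geq2$ is necessary, since $\cB(n,1,2,1)$ has lattice tilings for infinitely many $n$~\cite{Sch}. Also, when $p$ is prime, \eqref{eq:hamming} shows that lowering the base $(q-1)/(p-1)$ in Corollary~\ref{cor:composite} would improve the Hamming bound for long linear codes over $\F_p$ by a factor exponential in $t$. We know of no such improvement.
\end{remark}

When errors in both directions are allowed, the method also handles prime $q$.

\begin{theorem}
\label{th:iff}
Let $t\geq2$ and $\kp>\km\geq1$. Then $\delta_L(t,\kp,\km)=1$ if and only if $q$ is prime and there is an asymptotically perfect family of linear $t$-error-correcting codes over $\F_q$.
\end{theorem}
\begin{IEEEproof}
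Sufficiency follows from~\eqref{eq:hamming}. For necessity, take a sequence of lattice packings with
\[ |G|=(1+o(1))(q-1)^t\binom nt. \]
By~\eqref{eq:W} and~\eqref{eq:main}, eventually $p'=q$. As $q\neq2\kp+1$, this means that $q$ is prime.

Every good set $I$ has $|\phi(\cA_I)|\geq(q-1)^t$. By Lemmas~\ref{lem:supports} and~\ref{lem:good}, all but $o(n^t)$ of the sets $I$ are good and attain equality. For such a set, reduction modulo $q$ induces a bijection from $\phi(\cA_I)$ to the residue classes occupied by $\cA_I$. In other words, congruent vectors of $\cA_I$ have the same image. Given $i\in I$, consider the two vectors supported on $I$ that equal $1$ on $I\setminus\{i\}$ and have $i$th entry $\kp$ and $\kp-q=-\km-1$, respectively. Both lie in $\cA_I$, because $1\leq\km<\kp$. They are congruent, so $qs_i=0$.

It follows that $J\eqdef\{i\mid qs_i=0\}$ has $(1-o(1))n$ elements. The linear code
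\[ \Big\{\vx\in\F_q^J\ \Big|\ \sum_{i\in J}x_is_i=0\Big\} \]
has at most $|G|$ cosets. It corrects $t$ errors, because $[-\km,\kp]$ is a complete system of residues modulo $q$ and $\phi$ is injective on $\cB$. Its Hamming density is therefore $1-o(1)$.
\end{IEEEproof}

\section{Constructions of Packings}
\label{sec:con}

Packings obtained from~\eqref{eq:hamming} ignore the sizes and signs of the errors. We give two constructions that make use of them.

\subsection{A Construction for $\kp=2$}

To pack $\cB(n,t,2,2)$ through~\eqref{eq:hamming} one needs at least five symbols. Extended BCH codes over $\F_5$ then give density $\Omega(n^{t-\lceil4(2t-1)/5\rceil})$, and the codes of~\cite{Yek} give $n^{2-t-o(1)}$. The next theorem improves on both by a power of $n$ for every $t\geq4$. It reaches the exponent that ternary BCH codes give for $\cB(n,t,2,0)$, so the downward errors cost nothing in the exponent. The checks are power sums, as in Varshamov's codes~\cite{Var}. Cube roots of unity make a third of them vanish, just as $\pm1$ removes half of them in Berlekamp's negacyclic codes~\cite{Ber}.

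\begin{theorem}
\label{th:two}
Let $n\geq t\geq1$ and $\km\leq2$, and let $P>3n$ be a prime with $P\equiv1\pmod3$. Then $\cB(n,t,2,\km)$ packs $\Z^n$ with density at least
\[ \frac{|\cB(n,t,2,\km)|}{3P^{\lfloor4t/3\rfloor}}. \]
For the least such $P$, this is $\Omega(n^{-\lfloor t/3\rfloor})$.
\end{theorem}
\begin{IEEEproof}
We map $\Z$ onto a strip of the triangular lattice by
\[ \sigma(x)=(\sigma_0(x),\sigma_1(x),\sigma_2(x))\eqdef\big(\lceil x/2\rceil,\ \lfloor x/2\rfloor-\lceil x/2\rceil,\ -\lfloor x/2\rfloor\big). \]
The entries of $\sigma(x)$ sum to $0$, and $\sigma$ is injective since $\sigma_0(x)-\sigma_2(x)=x$. The difference $\sigma(x+1)-\sigma(x)$ is $(1,-1,0)$ or $(0,1,-1)$, and $\sigma(x+2)-\sigma(x)=(1,0,-1)$. Hence an error of magnitude at most $2$ raises one entry of $\sigma$ by $1$ and lowers another by $1$.

Let $\omega\in\F_P^*$ have order $3$, and choose $\alpha_1,\dots,\alpha_n\in\F_P^*$ so that the $3n$ elements $\alpha_{i,r}\eqdef\omega^r\alpha_i$, $r\in[0,2]$, are distinct. For $\vx\in\Z^n$ define
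\[ F_0(\vx)\eqdef\prod_{i,r}\alpha_{i,r}^{\sigma_r(x_i)},\qquad F_j(\vx)\eqdef\sum_{i,r}\sigma_r(x_i)\alpha_{i,r}^j\quad(1\leq j\leq2t-1). \]
As the entries of $\sigma$ sum to $0$, the value $F_0(\vx)$ is a power of $\omega$, and $F_j$ vanishes when $j$ is a positive multiple of $3$. Exactly $\lfloor4t/3\rfloor$ integers in $[1,2t-1]$ are not multiples of $3$. So $F\eqdef(F_0,\dots,F_{2t-1})$ takes at most $3P^{\lfloor4t/3\rfloor}$ values. It has period $6P$ in each coordinate. Let $T$ be a fiber of $F$ that occupies the largest proportion of $\Z^n$.

Suppose $\vx+\ve=\vx'+\ve'$, where $\vx,\vx'\in T$ and $\ve,\ve'\in\cB$. One passes from $\vx'$ to $\vx$ by at most $2t$ changes of magnitude at most $2$. Hence there are multisets $U,V$ of elements of $\F_P^*$, of the same size at most $2t$, such that the multiplicity of $\alpha_{i,r}$ in $U$ minus its multiplicity in $V$ is $\sigma_r(x_i)-\sigma_r(x'_i)$, and no other elements occur. Adding copies of $\alpha_1$ to both, we make their size exactly $2t$. Since $F(\vx)=F(\vx')$, they have the same product and the same first $2t-1$ power sums. Since $P>2t$, Newton's identities show that all their elementary symmetric functions agree. Thus $U=V$, and $\vx=\vx'$ by the injectivity of $\sigma$.

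The last claim holds because the least admissible prime is $O(n)$.
\end{IEEEproof}

\subsection{A Construction for Large Magnitudes}

In this subsection $n$ and $t$ are fixed, $\km=0$, and $\kp=k$ grows. Implied constants depend only on $n$ and $t$. By the Singleton bound, a packing derived from a code in the Hamming metric has at most one center per $(k+1)^{2t}$ points when $n\geq2t$. For $t=1$ and $n\geq3$, Hickerson and Stein~\cite{HicSte} proved that the least volume of a lattice packing is $\Theta(k^{3/2})$. We show that a saving of $\sqrt k$ is available for every $t$.

\begin{theorem}
\label{th:large}
For $n\geq2t\geq2$ there is a constant $C=C(n,t)$ with the following property. If $k$ and $N\geq C\sqrt k$ are positive integers, then $\cB(n,t,k,0)$ packs $\Z^n$ by
\[ \Lambda\eqdef\Big\{\vv\in\Z^n\ \Big|\ \sum_{i=1}^nv_i(1+N)^{2i}\equiv0\pmod{N^{4t-1}}\Big\}. \]
In particular, there is a lattice packing with $\vol(\Lambda)=O(k^{2t-1/2})$.
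\end{theorem}
\begin{IEEEproof}
Let $\vv\in\Lambda\cap(\cB-\cB)$. Then $|v_i|\leq k$, and $\vv$ has at most $t$ positive and at most $t$ negative entries. Choose a set $I$ of size $2t$ containing its support, and put $m_j\eqdef\sum_{i\in I}v_i\binom{2i}{j}$. By the binomial theorem, $N^{4t-1}$ divides $\sum_jm_jN^j$. Therefore
\[ r_j\eqdef N^{-j-1}\sum_{h=0}^jm_hN^h,\qquad 0\leq j\leq4t-2, \]
are integers. They satisfy $|r_j|=O(k/N)$ and $m_j=Nr_j-r_{j-1}$, where $r_{-1}\eqdef0$.

Let $R$ be the linear functional on rational polynomials of degree at most $4t-2$ that sends $\binom Xj$ to $r_j$. It takes integer values on integer polynomials. With $\Delta f(X)\eqdef f(X+1)-f(X)$, we have
\begin{equation}
\label{eq:functional}
\sum_{i\in I}v_if(2i)=N\,R(f)-R(\Delta f),
\end{equation}
as one checks on the basis $\binom Xj$.

Apply~\eqref{eq:functional} to $f=X^h\prod_{i\in I}(X-2i)$ for $0\leq h\leq2t-2$. The left side is $0$, so $|R(f)|=O(k/N^2)$. If $C$ is large enough, the integer $R(f)$ must be $0$. These polynomials span all polynomials of degree at most $4t-2$ that vanish at the points $2i$, $i\in I$. Hence there are rationals $\rho_i$ with $R(f)=\sum_{i\in I}\rho_if(2i)$ for every $f$ of degree at most $4t-2$. For all such $f$, \eqref{eq:functional} becomes
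\[ \sum_{i\in I}\Big[\big(v_i-(N+1)\rho_i\big)f(2i)+\rho_if(2i+1)\Big]=0. \]

The set $Z\eqdef\{2i,2i+1\mid i\in I\}$ has $4t$ points. By Lagrange interpolation, the coefficients in this relation are $\mu w_z$ for some rational $\mu$, where
\[ w_z\eqdef\prod_{z'\in Z\setminus\{z\}}(z-z')^{-1}. \]
Consequently,
\[ v_i=\mu\big((N+1)w_{2i+1}+w_{2i}\big),\qquad i\in I. \]
An even number of points of $Z$ exceed $2i+1$, so $w_{2i+1}>0$. If $C$ is large enough, the expression in parentheses is positive for every $I$ and $i$. If $\mu\neq0$, then $\vv$ has $2t$ entries of the same sign, which is impossible. Thus $\vv=\Zero$.
\end{IEEEproof}

\section{Generalized Packings}
\label{sec:list}

Following~\cite{WWS}, we say $\cB$ \emph{$\lambda$-packs} $\Z^n$ by $\Lambda$ if no point lies in more than $\lambda$ of the translates $\vv+\cB$, $\vv\in\Lambda$. The density is again $|\cB|/\vol(\Lambda)$. It is proved in~\cite{WWS}, by a probabilistic argument, that density $\Omega(n^{-\epsilon})$ is attainable with a list size that depends on $\epsilon$. We remove the $\epsilon$ with an explicit lattice. The count of solutions by a Jacobian and B\'ezout's theorem is the one used in~\cite{YD} to study words of minimum weight.

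\begin{theorem}
\label{th:list}
Let $n>\max\{t,\kp\}$ and $P\eqdef\psi(n)$, and define
\[ \Lambda\eqdef\Big\{\vv\in\Z^n\ \Big|\ \sum_{i=1}^nv_i\,i^j\equiv0\pmod P\text{ for }1\leq j\leq t\Big\}. \]
Then $\BALL$ $\lambda$-packs $\Z^n$ by $\Lambda$, with
\[ \lambda=\sum_{m=0}^t(q-1)^m\qquad\text{and density at least}\qquad\frac{(q-1)^t}{t!}-o(1). \]
The list for a received word can be computed with $O(n)$ operations in $\F_P$.
\end{theorem}
\begin{IEEEproof}
Let $\vy\in\Z^n$ and $g_j\eqdef\sum_iy_i\,i^j\in\F_P$. We must count the vectors $\ve\in\cB$ with $\vy-\ve\in\Lambda$. Suppose such a vector has weight $m\geq1$, and list its support in any order as $x_1,\dots,x_m$, with entries $c_1,\dots,c_m\in[-\km,\kp]^*$. Then
\begin{equation}
\label{eq:system}
\sum_{h=1}^mc_hx_h^j=g_j,\qquad1\leq j\leq m,
\end{equation}
holds in $\F_P$. For fixed $c_1,\dots,c_m$, the Jacobian determinant of this system is
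\[ m!\prod_hc_h\prod_{h<h'}(x_{h'}-x_h). \]
It is nonzero whenever the $x_h$ are distinct, because $P>\max\{t,\kp\}$. Every solution with distinct coordinates over the algebraic closure is therefore isolated, and by B\'ezout's theorem there are at most $m!$ of them. There are $(q-1)^m$ choices of $c_1,\dots,c_m$, and each $\ve$ is listed in $m!$ orders. So at most $(q-1)^m$ of the vectors $\ve$ have weight $m$. Summing over $m$ gives $\lambda$. The density bound follows from $\vol(\Lambda)\leq P^t$ and $P=(1+o(1))n$.

To decode, compute $g_1,\dots,g_t$. For each of the $O(1)$ choices of $m$ and $c_1,\dots,c_m$, adjoin to~\eqref{eq:system} a new variable $z$ and the equation $z\prod_{h<h'}(x_{h'}-x_h)=1$. The resulting system has finitely many solutions, and its degrees and number of variables are bounded. Degree bounds for Gr\"obner bases do not depend on the field~\cite{Dube}. Elimination therefore yields, in $O(1)$ field operations, a nonzero polynomial of bounded degree satisfied by each $x_h$. Evaluating these polynomials at $1,\dots,n$ leaves $O(1)$ candidates for $\ve$, which are tested directly.
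\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We showed that the sphere-packing bound is not the right limit for lattice codes correcting two or more asymmetric limited-magnitude errors. A dense lattice can shorten errors modulo only one prime, and this forces a loss whenever $q$ is composite. We also gave constructions for magnitude two, for large magnitudes, and for list decoding. The results are collected in Table~\ref{tab:summary}. The following problems remain open.
\begin{enumerate}
\item Is non-vanishing density attainable for $t\geq3$ and $\kp\geq2$? Theorem~\ref{th:main} improves only the constant in the upper bound, and Theorem~\ref{th:two} still leaves a gap of a power of $n$.
\item Does Corollary~\ref{cor:composite} extend to non-lattice packings, or to $\kp=\km$? Does Theorem~\ref{th:iff} hold for $\km=0$?
\item Is the exponent $2t-\frac12$ in Theorem~\ref{th:large} optimal when $t\geq2$ and $n$ is large?
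\item What is the least list size for which constant density is possible?
\end{enumerate}

\begin{table}[h]
\caption{A summary of the results ($q=\kp+\km+1$, $p=\min\{\psi(q),2\kp+1\}$)}
\label{tab:summary}
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllll}
\hline\hline
Type & $t$ & Magnitudes & Density & Location & Comment\\
\hline
Lattice packing & $\geq2$ & $\kp>\km$ & $\leq(q-1)^t/W(p-q)+o(1)$ & Theorem~\ref{th:main} & below $1$ for composite $q$\\
Packing & any & $\km\leq\kp=2$ & $\Omega(n^{-\lfloor t/3\rfloor})$ & Theorem~\ref{th:two} & non-lattice\\
Lattice packing & any & $\kp=k$, $\km=0$ & $\Omega(k^{1/2-t})$ & Theorem~\ref{th:large} & $n\geq2t$ fixed, $k\to\infty$\\
$\lambda$-Packing & any & any & $\geq(q-1)^t/t!-o(1)$ & Theorem~\ref{th:list} & explicit, $\lambda=O(1)$\\
\hline\hline
\end{tabular}}
\end{table}

\end{document}
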